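\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{One-polynomial axioms for fields with a finite group action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C60; Secondary 12H10, 12L12.}
\thanks{\textit{Key words and phrases}. Difference field, model companion, PAC field.}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\spec}{Spec}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\gtcf}{G\text{-}\mathrm{TCF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We show that a field $K$ with an action of a finite group $G$ is existentially closed if and only if the action is faithful and every multivariate polynomial over $K^G$ which is irreducible over $K$ has a zero over $K^G$. This condition is visibly first-order. We obtain short proofs, using only textbook algebra, of the existence of the model companion $\gtcf$ and of the description of its models due to Hoffmann and Kowalski.
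\end{abstract}

\maketitle

\section{Introduction}
A $G$-transformal field is a field on which a group $G$ acts by automorphisms. The first question in the model theory of such fields is whether the existentially closed ones form an elementary class, that is, whether there is a model companion. The answer depends on $G$.
\begin{itemize}
\item For $G=\mathbb{Z}$ the model companion is ACFA, see \cite{CH}.
\item For finite $G$ it exists by independent work of Sj\"{o}gren \cite{Sj} and of Hoffmann and Kowalski \cite{HK}, and it is called $\gtcf$.
\item According to a recent preprint of Yanagawa \cite{Ya}, for finitely generated $G$ it exists exactly when $G$ is finite or free. A preprint of Peng stating the same criterion is discussed there.
\end{itemize}
This note is about finite $G$. The main results of \cite{HK} are that a certain geometric axiom scheme defines the model companion \cite[Theorem 2.10]{HK}, and that its models can be recognized by a strong form of pseudo-algebraic closedness (PAC) of the field of constants \cite[Theorem 3.29]{HK}. We give a simpler proof of both, in every characteristic.

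The earlier proofs known to us fall into two groups. In \cite{HK}, the axioms quantify over prime ideals, and they are first-order thanks to the bounds of van den Dries and Schmidt \cite{DS}. The description of the models is then deduced from the projectivity of the absolute Galois group of a PAC field and from the criterion for an extension of PAC fields to be elementary.

The second approach, which goes back to \cite{Sj}, treats regular and algebraic extensions separately. Its shortest form seems to be the one of Beyarslan and Kowalski. A $G$-transformal field is existentially closed if and only if it is so in regular extensions and has no proper algebraic $G$-transformal extension \cite[Remark 2.3]{BK1}. The first condition says that the action is faithful and the constants are PAC, and each of the two conditions is elementary \cite[Theorem 8.12, Corollary 8.13]{BK2}. This route takes from the theory of PAC fields that they are existentially closed in regular extensions and that they form an elementary class \cite[Section 11.3]{FJ}. The usual proof of the latter fact combines the definability of absolute irreducibility with a Bertini-type reduction to plane curves. More general frameworks are developed in \cite{HK2} and \cite{Go}.

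We use a single axiom scheme (Definition \ref{axioms}): \emph{every polynomial over $K^G$ which is irreducible over $K$ has a zero over $K^G$}. To say that one polynomial does not factor in the structure at hand requires no bounds and no elimination theory. The scheme also handles all extensions at once. Thus the model companion (Theorem \ref{main} and Corollary \ref{companion}) is obtained without PAC fields, regular extensions, absolute irreducibility or absolute Galois groups. The description of the models (Theorem \ref{equiv}) then takes two orbit computations, and it uses nothing about PAC fields except their definition.

We have not seen this axiomatization before, but its ingredients have precedents. Passing to the constants by Galois descent is done in \cite[Remark 2.3]{HK}; see also \cite[Lemma 2.6]{BG}. That the PAC property can be tested on one polynomial is classical \cite[Theorem 11.2.3]{FJ}. Lemma \ref{hyper} sharpens the textbook fact that a variety is birational to a hypersurface (compare \cite[Proposition 2.1]{BHSV}), and we claim no novelty for its statement. The substitution in its proof is borrowed from the familiar argument, usually attributed to Schur, that infinitely many primes divide values of a non-constant integer polynomial.

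Section \ref{sec2} contains the axioms and the proof that they define the model companion. Section \ref{sec3} gives the algebraic description of the models. Section \ref{sec4} relates these results to the remaining model-theoretic statements of \cite{HK}.

\section{The axioms and the model companion}\label{sec2}
We fix a finite group $G$ of order $e$, and we add to the language of rings a unary function symbol $\sigma_g$ for each $g\in G$. A $G$-\emph{transformal ring} is a commutative ring $R$ with an action $g\mapsto\sigma_g$ of $G$ by automorphisms, and $R^G$ is its ring of \emph{constants}. An action on a domain extends uniquely to the field of fractions. Throughout, $K$ is a $G$-transformal field and $C:=K^G$.

\begin{definition}\label{axioms}
The $G$-transformal field $K$ is a model of $T_G$ if the following hold.
\begin{itemize}
\item[(A1)] The action of $G$ on $K$ is faithful.
\item[(A2)] For each $n>0$, every $f\in C[X_1,\ldots,X_n]$ which is irreducible in the ring $K[X_1,\ldots,X_n]$ has a zero in $C^n$.
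\end{itemize}
\end{definition}

\begin{remark}
These conditions are first-order. The first consists of the sentences $\exists x\,(\sigma_g(x)\neq x)$ for $g\neq 1$. The second consists of one $\forall\exists$-sentence for each $n,d>0$: a polynomial of degree $d$ in $n$ variables with $G$-fixed coefficients is a product of two polynomials of degree less than $d$, or it has a $G$-fixed zero.
\end{remark}

Besides Gauss's lemma and Hilbert's basis theorem, we need the following, for which see \cite[Chapters V, VI and VIII]{La}.

\begin{fact}\label{textbook}
\begin{enumerate}
\item \emph{(Artin)} If $G$ acts faithfully on a field $L$, then $L/L^G$ is a Galois extension of degree $e$ with group $G$.
\item \emph{(Separating transcendence basis and primitive element)} A finitely generated extension of a perfect field $k$ has the form $k(t,y)$, where $t$ is a finite, possibly empty, algebraically independent tuple and $y$ is algebraic over $k(t)$.
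\end{enumerate}
\end{fact}

We first restate existential closedness in the usual algebraic way. For a $G$-transformal ring extension $K\subseteq R$, a \emph{retraction} of $R$ is a $K$-algebra homomorphism $R\to K$ which commutes with $G$.

\begin{lemma}\label{retr}
The $G$-transformal field $K$ is existentially closed if and only if every $G$-transformal domain $R\supseteq K$ which is finitely generated as a $K$-algebra has a retraction.
\end{lemma}

\begin{proof}
Let $K$ be existentially closed and $R=K[a_1,\ldots,a_n]$. Choose generators $p_1,\ldots,p_m$ of the ideal of $a$ over $K$, and polynomials $q_{g,i}$ over $K$ such that $\sigma_g(a_i)=q_{g,i}(a)$. The finite system
$$p_j(x)=0,\qquad \sigma_g(x_i)=q_{g,i}(x)\qquad (j\leqslant m,\ i\leqslant n,\ g\in G)$$
has the solution $a$ in the fraction field of $R$, so it has a solution $b$ in $K$. Then $a\mapsto b$ defines a retraction.

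For the converse, since $u\neq 0$ can be replaced by $\exists w\,(uw=1)$, it suffices to consider a finite system of equations over $K$ with a solution $a$ in a $G$-transformal field extension. A retraction of $K[\sigma_g(a):g\in G]$ takes $a$ to a solution in $K$.
\end{proof}

\begin{lemma}\label{perfect}
If \emph{(A2)} holds for $n=1$, then $C$ is perfect.
\end{lemma}

\begin{proof}
Let the characteristic be $p>0$ and let $c\in C$. If $X^p-c$ is irreducible over $K$, then it has a root in $C$ by assumption. Otherwise it has a root in $K$, which is unique and hence fixed by $G$.
\end{proof}

The next lemma is the reason why one equation, with no inequation, is enough.

\begin{lemma}\label{hyper}
Let $k$ be a perfect field and $S$ a finite subset of a field extension $F$ of $k$. There is a tuple $b\in F^n$, for some $n>0$, such that $S\subseteq k[b]$ and the ideal of $b$ in $k[X_1,\ldots,X_n]$ is generated by one non-zero polynomial $h$.
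\end{lemma}

\begin{proof}
Write $k(S)=k(t,y)$ as in Fact \ref{textbook}(2). We may assume that $y\neq 0$, so a scalar multiple of the minimal polynomial of $y$ over $k(t)$ has the form
$$1+c_1Y+\cdots+c_dY^d,\qquad c_i\in k(t).$$
Every element of $S$ is a polynomial in $y$ over $k(t)$. Let $q\in k[t]\setminus\{0\}$ be a common denominator of the coefficients of these polynomials and of the $c_i$. Then $S\subseteq k[t,y,1/q]$. We put
$$z:=y/q^2,\qquad h(t,Z):=1+c_1q^2Z+\cdots+c_dq^{2d}Z^d.$$
Since each $c_iq$ lies in $k[t]$, we have $h=1+qw$ for some $w\in k[t,Z]$. As $h(t,z)=0$, both $1/q=-w(t,z)$ and $y=q^2z$ belong to $k[t,z]$. Hence $S\subseteq k[t,z]$.

Finally, $h$ is irreducible in $k(t)[Z]$, and it is primitive over $k[t]$ because its constant term is $1$. By Gauss's lemma, it generates the ideal of $b:=(t,z)$.
\end{proof}

\begin{theorem}\label{main}
A $G$-transformal field is existentially closed if and only if it is a model of $T_G$.
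\end{theorem}

\begin{proof}
Let $K$ be existentially closed. The action extends to $K(Y_s:s\in G)$ by $\sigma_g(Y_s)=Y_{gs}$. Each $g\neq 1$ moves an element of this field, so (A1) holds in $K$. For $f$ as in (A2), let $G$ act on the domain $K[X]/(f)$ through the coefficients. The class of the tuple $X$ is a $G$-fixed zero of $f$, and a retraction takes it to a zero in $C^n$.

Conversely, let $K\models T_G$ and let $R$ be as in Lemma \ref{retr}. Let $L$ be the fraction field of $R$ and $F:=L^G$. By (A1) and Fact \ref{textbook}(1), the extensions $K/C$ and $L/F$ are both Galois of degree $e$ with group $G$. No $g\neq 1$ fixes $KF$ pointwise, so $KF=L$. Therefore a basis $v_1,\ldots,v_e$ of $K$ over $C$ spans $L$ over $F$, and so it is a basis of $L$ over $F$.

Let $S\subseteq F$ be the set of coordinates, in this basis, of finitely many generators of the $K$-algebra $R$. Since $C$ is perfect (Lemma \ref{perfect}), Lemma \ref{hyper} with $k=C$ gives $b\in F^n$ and $h\in C[X]$. From $S\subseteq C[b]$ we get $R\subseteq K[b]$. Any $p\in K[X]$ can be written as $\sum v_ip_i$ with $p_i\in C[X]$, and $p(b)=0$ if and only if $p_i(b)=0$ for all $i$. Hence $h$ also generates the ideal of $b$ over $K$, that is,
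$$K[b]\cong K[X]/(h).$$
This ring is a domain and $h\neq 0$, so $h$ is irreducible over $K$. By (A2), it has a zero $c\in C^n$. The $K$-algebra homomorphism $K[b]\to K$ given by $b\mapsto c$ commutes with $G$, because $G$ fixes $b$ and $c$. Its restriction to $R$ is a retraction.
\end{proof}

\begin{cor}\label{companion}
The theory of $G$-transformal fields has a model companion, axiomatized by $T_G$.
\end{cor}

\begin{proof}
The theory of $G$-transformal fields is $\forall\exists$, so each of its models embeds into an existentially closed one, that is, into a model of $T_G$. All models of $T_G$ are existentially closed, so $T_G$ is model complete by Robinson's test. For both general facts, see \cite[Section 3.2]{TZ}.
\end{proof}

It remains to compare $T_G$ with the axioms of Hoffmann and Kowalski. Let $P_n:=K[X_s:s\in G]$, where each $X_s$ is an $n$-tuple of variables. The group $G$ acts on the coefficients and by $\sigma_g(X_s)=X_{gs}$. In \cite[Definition 2.6]{HK}, $K$ is called a model of $\gtcf$ if it satisfies the following.
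\begin{itemize}
\item[($\clubsuit$)] Whenever $n>0$ and $I\subsetneq J$ are ideals of $P_n$ with $I$ prime and $G$-invariant, some tuple $(\sigma_s(a))_{s\in G}$ with $a\in K^n$ is a zero of $I$ but not of $J$.
\end{itemize}

\begin{prop}\label{club}
The $G$-transformal fields satisfying $(\clubsuit)$ are exactly the models of $T_G$. In particular, they form an elementary class, whose theory is the model companion.
\end{prop}

\begin{proof}
We use Theorem \ref{main} and Lemma \ref{retr}. The retractions of $P_n$ are precisely the evaluations at tuples $(\sigma_s(a))_{s\in G}$. Let $K\models T_G$, let $I\subsetneq J$ be as above, and take $u\in J\setminus I$. Then $N:=\prod_g\sigma_g(u)$ is $G$-fixed and is not in $I$. A retraction of $(P_n/I)[1/N]$ gives a tuple of the required form at which $I$ vanishes and $u$ does not.

Conversely, if $R=K[a_1,\ldots,a_n]$ is as in Lemma \ref{retr}, then $X_s\mapsto\sigma_s(a)$ identifies $R$ with $P_n/I$ for a $G$-invariant prime $I$. Applying $(\clubsuit)$ with $J=P_n$, we get a retraction of $R$.
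\end{proof}

From now on, we write $\gtcf$ for $T_G$.

\begin{remark}
For $G\neq 1$, an algebraically closed field with the trivial action satisfies (A2) but not (A1). One variable does not suffice in (A2): the field $\mathbb{C}$ with complex conjugation satisfies the case $n=1$, but $X^2+Y^2+1$ has no real zero. This is \cite[Example 3.5]{HK}.
\end{remark}

\section{Algebraic description of the models}\label{sec3}
In this section, $C\subseteq K$ is a Galois extension with group $G$. Equivalently, $K$ satisfies (A1) and $C=K^G$. We do not assume that $C$ is perfect. By a $C$-\emph{variety} we mean a non-empty scheme of finite type over $C$; the proof below is unchanged if varieties are also required to be affine or reduced. The field $C$ is \emph{PAC} if every absolutely irreducible $C$-variety has a $C$-rational point. The next two notions come from \cite[Section 3.3]{HK}.

\begin{definition}
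\begin{enumerate}
\item The field $C$ is $K$-\emph{strongly PAC} if every $C$-variety whose base change to $K$ is irreducible has a $C$-rational point.
\item The pair $(C,K)$ is $G$-\emph{closed} if $C$ is perfect and the restriction map $\gal(C^{\alg}/C)\to G$ is a Frattini cover, which means that no proper closed subgroup maps onto $G$.
\end{enumerate}
\end{definition}

For perfect $C$, we write $\mathcal{G}:=\gal(C^{\alg}/C)$ and $\mathcal{N}:=\gal(C^{\alg}/K)$. A subgroup $\mathcal{H}\leqslant\mathcal{G}$ maps onto $G$ exactly when $\mathcal{N}\mathcal{H}=\mathcal{G}$.

\begin{theorem}\label{equiv}
The following conditions on the extension $C\subseteq K$ are equivalent.
\begin{enumerate}
\item $K\models\gtcf$.
\item $C$ is $K$-strongly PAC.
\item $C$ is PAC, and every one-variable polynomial over $C$ which is irreducible over $K$ is linear.
\item $C$ is PAC, and $(C,K)$ is $G$-closed.
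\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ Let $\spec(A)$ be a non-empty affine open subset of a $C$-variety which is irreducible over $K$. The quotient of $K\otimes_CA$ by its nilradical is a finitely generated domain over $K$. The group $G$ acts on it through $K$ and fixes the image of $A$. By Theorem \ref{main} and Lemma \ref{retr}, this domain has a retraction, which induces a $C$-algebra homomorphism $A\to K^G=C$.

$(2)\Rightarrow(3)$ An absolutely irreducible variety is irreducible over $K$, so $C$ is PAC. If $f\in C[X]$ is a one-variable polynomial irreducible over $K$, then (2) applied to $\spec(C[X]/(f))$ gives a root of $f$ in $C$. So $f$ is linear.

$(3)\Rightarrow(4)$ By Lemma \ref{perfect}, $C$ is perfect. Let $\mathcal{H}\leqslant\mathcal{G}$ be closed with $\mathcal{N}\mathcal{H}=\mathcal{G}$, and let $a\in C^{\alg}$ be fixed by $\mathcal{H}$. Then
$$\mathcal{G}a=\mathcal{N}\mathcal{H}a=\mathcal{N}a,$$
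so the minimal polynomial of $a$ over $C$ is irreducible over $K$, and $a\in C$ by (3). Thus the fixed field of $\mathcal{H}$ is $C$, and $\mathcal{H}=\mathcal{G}$.

$(4)\Rightarrow(1)$ We verify (A2). Let $f\in C[X_1,\ldots,X_n]$ be irreducible over $K$, and let $f_0$ be an irreducible factor of $f$ over $C^{\alg}$. We scale both polynomials to have leading coefficient $1$ in the lexicographic order. The elements of the orbit $\mathcal{G}f_0$ are then pairwise non-associated irreducible factors of $f$. The product of the elements of $\mathcal{N}f_0$ divides $f$ and has coefficients in $K$, so it equals $f$. Consequently
$$\mathcal{G}f_0=\mathcal{N}f_0,$$
which says that $\mathcal{N}\mathcal{H}=\mathcal{G}$ for the stabilizer $\mathcal{H}$ of $f_0$. This stabilizer is open, hence closed, so $\mathcal{H}=\mathcal{G}$ by $G$-closedness. Therefore $f=f_0$ is absolutely irreducible, and it has a zero in $C^n$ because $C$ is PAC.
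\end{proof}

\begin{remark}
The idea that $G$-closedness turns irreducibility over $K$ into absolute irreducibility underlies \cite[Remark 3.30]{HK}. That remark credits the referee with an algebraic proof of $(4)\Rightarrow(2)$, which is not printed there.
\end{remark}

\section{Model-theoretic consequences}\label{sec4}
In \cite{HK}, the implication $(4)\Rightarrow(1)$ is deduced from the following statement, which is \cite[Theorem 3.25]{HK} and is proved there using the structure theory of PAC fields. Here it becomes a corollary.

\begin{cor}
Let $K\subseteq K'$ be an extension of $G$-transformal fields with faithful actions and with fields of constants $C\subseteq C'$. If $C$ and $C'$ are PAC and both $(C,K)$ and $(C',K')$ are $G$-closed, then $C\preccurlyeq C'$.
\end{cor}

\begin{proof}
By Theorem \ref{equiv} and Corollary \ref{companion}, we have $K\preccurlyeq K'$. The same formula defines $C$ in $K$ and $C'$ in $K'$.
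\end{proof}

\begin{remark}
Further properties of the models of $\gtcf$ are obtained in \cite[Sections 3 and 4]{HK} by combining Theorem \ref{equiv} with general results on PAC fields and profinite groups. They include the boundedness of $C$, Sj\"{o}gren's identification of $\mathcal{G}$ with the universal Frattini cover of $G$, and supersimplicity. Those deductions apply unchanged, and we do not claim to shorten them.
\end{remark}

\end{document}
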